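\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Deviation of ergodic averages]{Deviation of ergodic averages on translation surfaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by flat geometry, of the theorem of Athreya and Forni that ergodic averages converge at a polynomial rate in almost every direction on every translation surface. The necessary recurrence estimate is proved along the way, and the exponent is explicit.
\end{abstract}
\maketitle

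\section{Introduction and Main Results}

On any translation surface the flow in almost every direction is uniquely ergodic, by a theorem of S.~Kerckhoff, H.~Masur and J.~Smillie \cite{KMS}. J.~S.~Athreya and G.~Forni \cite{AF} showed that the ergodic averages converge at a polynomial rate. The purpose of this paper is to prove their theorem by elementary means.

Polynomial rates were first obtained by A.~Zorich \cite{Zorich} and by Forni \cite{Forni} for \emph{generic} interval exchanges and surfaces. Those results do not reach the surfaces that come from billiards. The estimates of Ya.~B.~Vorobets \cite{Vor97} do reach them, but are not polynomial.

The proof in \cite{AF} combines the variation of the Hodge norm under the Kontsevich--Zorich cocycle, an extension of that cocycle to Sobolev bundles of currents, and Athreya's large deviation estimates for the Teichm\"uller flow \cite{Athreya}. These estimates rest in turn on the system of integral inequalities of A.~Eskin and Masur \cite{EM}. The more recent account in \cite{ForniNotes} also relies on Hodge theory and on \cite{Athreya}.

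We use none of these tools. Instead we show that, at a positive proportion of scales, all long trajectories run through one common rectangle. At each such scale the gap between the largest and the smallest ergodic average shrinks by a fixed factor. Apart from basic properties of the Sobolev space $H^1$, the only results assumed are the three textbook facts (F1)--(F3) below.

\subsection{Translation Surfaces}
Let $S$ be a closed connected surface of genus $g\geq1$, and let $\omega$ be a holomorphic differential of unit area for some complex structure on $S$. Let $\Sigma$ be its set of zeros, or one marked point if $g=1$. The charts in which $\omega=dx+i\,dy$ define a flat metric with cone points in $\Sigma$, and an area form $A_\omega$. We write $\varphi_{\theta,t}$ for the unit speed flow at angle $\theta\in\Sone$ from the vertical, and $\varphi_t$ for the vertical flow.

A \emph{regular segment} is a compact straight segment in $S\setminus\Sigma$. A \emph{saddle connection} $e$ is an \emph{open} straight segment in $S\setminus\Sigma$ with both ends in $\Sigma$. It has a holonomy vector $\pm(x(e),y(e))$ and a length $|e|$. Two distinct saddle connections \emph{cross} if they meet. Put
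$$N=6g-6+3\,\#\Sigma\,.$$
The following facts are classical (see \cite{MT}, \cite{Vor96}, \cite{ZK}).
\begin{itemize}
\item[(F1)] There are finitely many saddle connections below any given length.
\item[(F2)] Every maximal family of pairwise disjoint saddle connections has $N$ elements and cuts $S$ into $2N/3$ Euclidean triangles.
\item[(F3)] If no saddle connection is vertical, then every vertical half-orbit that is defined for all time is dense.
\end{itemize}
We denote by $\ell(\omega)$ the length of the shortest saddle connection.

A matrix $h\in SL(2,\R)$ acts by composition with the charts. The surface $h\omega$ has the same area form and the same saddle connections as $\omega$, and a holonomy vector $v$ becomes $hv$.

\subsection{Main Theorem}
The next statement is Theorem 1.1 of \cite{AF}. There the exponent depends on the connected component of the stratum of $\omega$. Note that $N$ is constant on each stratum.

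\begin{theorem}\label{main}
There is $\alpha=\alpha(N)>0$ with the following property. To every $\omega$ corresponds a measurable function $K_\omega:\Sone\to\R^+$ such that, for almost every $\theta$,
\begin{equation}\label{eq:main}
\left|\int_0^Tf(\varphi_{\theta,t}(z))\,dt-T\int_Sf\,dA_\omega\right|\leq K_\omega(\theta)\,\|f\|_{H^1(S)}\,T^{1-\alpha}
\end{equation}
for all $f\in H^1(S)$, all $T>0$ and all $z$ whose orbit avoids $\Sigma$ during $[0,T]$.
\end{theorem}

As usual, $f$ is restricted to an orbit segment in the sense of traces. The homological form of the theorem, also from \cite{AF}, follows from it. Let $c_{\theta,z}(T)\in H_1(S,\R)$ be the class of the orbit segment above, closed up by a path of bounded length.

\begin{theorem}\label{mainhom}
For almost every $\theta$ there is $c_\theta\in H_1(S,\R)$ such that
$$|c_{\theta,z}(T)-Tc_\theta|\leq K'_\omega(\theta)\,T^{1-\alpha}$$
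for all $T\geq1$ and all $z$ as above, where $K'_\omega:\Sone\to\R^+$ is measurable.
\end{theorem}

\subsection{Rational Billiards}
Unfolding a rational polygon turns its billiard flow into the family of directional flows on one translation surface \cite{ZK}, \cite{MT}. After rescaling the area we obtain:

\begin{corollary}
For the billiard in any rational polygon, the estimate \eqref{eq:main} holds on almost every invariant surface, with an exponent that depends only on the polygon.
\end{corollary}

The paper is organized as follows. In section~\ref{criterion} we state a criterion for polynomial deviation, together with a recurrence theorem which says that almost every direction satisfies it, and we relate both to earlier work. Section~\ref{geometry} contains three geometric lemmas. The recurrence theorem is proved in section~\ref{recurrence}. The criterion and Theorems~\ref{main} and~\ref{mainhom} are proved in section~\ref{proofs}.

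\section{A Criterion}\label{criterion}

We measure how close the vertical direction is to having a saddle connection by the non-increasing function
$$\eps_\omega(T)=\min\{|x(e)| : e\text{ is a saddle connection with }|y(e)|\leq T\}\,,$$
defined for $T\geq\ell(\omega)$, and by the number
$$\kappa(\omega)=\liminf_{T\to\infty}\frac1{\log T}\int_{\ell(\omega)}^T\eps_\omega(t)\,dt\,.$$
For $f\in C^1(S\setminus\Sigma)$ let $\|f\|_\omega=\int_S(|f|+|\nabla f|)\,dA_\omega$, where the gradient is taken in the flat metric.

\begin{theorem}\label{thm:criterion}
Suppose that $\kappa(\omega)\geq\kappa$, where $0<\kappa\leq1$, and put $\alpha=\kappa^2e^{-4/\kappa}/32$. There is a constant $K$ such that, for every real $f\in C^1(S\setminus\Sigma)$ with $\|f\|_\omega<\infty$ and every regular vertical segment $\gamma$ of length $T\geq\ell(\omega)$,
$$\left|\frac1T\int_\gamma f-\int_Sf\,dA_\omega\right|\leq K\,\|f\|_\omega\,T^{-\alpha}\,.$$
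\end{theorem}

The function $\eps_\omega$ is the analogue for flows of the quantity in M.~Boshernitzan's criterion for unique ergodicity \cite{Bos85}, \cite{Veech}. The closest earlier result is the quantitative form of that criterion due to J.~Chaika and D.~Constantine \cite{CC}. It treats indicator functions of intervals of continuity of the iterates of an interval exchange, and it also gains a fixed factor at each good scale (see also \cite[Appendix B]{CR}). The integral above resembles the one in R.~Trevi\~no's criterion \cite{Trevino}.

To vary the direction we use the shears $u_s(x,y)=(x-sy,y)$. The vertical flow of $u_s\omega$ is the flow on $\omega$ with velocity $(s,1)$.

\begin{theorem}\label{thm:recurrence}
There is $\kappa_N\in(0,1]$, depending only on $N$, such that for every $\omega$ we have $\kappa(u_s\omega)\geq\kappa_N$ for almost every $s\in[0,1]$.
\end{theorem}

As in \cite{EM} and \cite{Athreya}, the proof uses a Margulis function: a function which is large when some saddle connection is short, and which then decreases on average. In those papers it is assembled from a system of inequalities for complexes of saddle connections. Here it is given by the single formula \eqref{eq:V}, which we have not seen elsewhere. The idea behind it, to look for a short saddle connection that only much longer ones can cross, comes from \cite{KMS} and is also used by Y.~Minsky and B.~Weiss \cite{MW}.

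\section{Flat Geometry}\label{geometry}

\subsection{Flow boxes}
The first lemma produces a transversal to which orbits return neither too early nor too late. For counterparts in the setting of interval exchanges, see \cite[Lemma 4.4]{Bos88} and \cite{CC}.

\begin{lemma}\label{lm:box}
Suppose that $\omega$ has no vertical saddle connection. Let $T\geq\ell(\omega)$, and let $I$ be a saddle connection with $|y(I)|\leq T$ and $|x(I)|=\eps_\omega(T)$.
\begin{enumerate}
\item No point of $I$ reaches $\Sigma$ or returns to $I$ at a time $0<|t|\leq T$. In particular $\eps_\omega(T)\leq1/T$.
\item If $\int_T^{T+L}\eps_\omega(t)\,dt>1$, then every regular vertical segment of length $L$ meets $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry we may take $t>0$. Suppose that $t\leq T$ is the first time at which a point of $I$ reaches $\Sigma$. Until then $I$ sweeps out an immersed parallelogram in $S\setminus\Sigma$. Inside it, join the upper end of $I$ (either end, if $I$ is horizontal) to the singular point reached. This gives a saddle connection with $|y|\leq T$ and $|x|<|x(I)|$, contrary to the choice of $I$.

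So for $t\leq T$ the set $\varphi_t(I)$ is a segment in $S\setminus\Sigma$, parallel to $I$ and of the same length. If it met $I$, it would coincide with $I$, because the ends of $I$ are singular. The points of $I$ would then be periodic, contrary to (F3). The parallelogram swept out in time $T$ is therefore embedded, and its area $T\eps_\omega(T)$ is at most $1$.

(2) For $z\in I$, let $\tau(z)>T$ be the first positive time at which the orbit of $z$ meets the closed set $I\cup\Sigma$. Let $\mu$ be the measure $|dx|$ on $I$. The arcs $\{\varphi_t(z):0<t<\tau(z)\}$ are disjoint, so
\begin{equation}\label{eq:kac}
\int_0^\infty\mu\{\tau>t\}\,dt=\int_I\tau\,d\mu\leq1\,.
\end{equation}

Suppose that the open set $\{\tau>t\}$ is not empty, and let $J$ be one of its components. An end $z$ of $J$ either lies in $\Sigma$ or has $\tau(z)\leq t$. In the second case $\varphi_{\tau(z)}(z)\in\Sigma$, since otherwise all points of $I$ near $z$ would return to $I$ at time $\tau(z)$. Thus the parallelogram swept out by $J$ during $[0,t]$ has a singular point on each vertical side, and none elsewhere. Joining these two points gives a saddle connection with $|x|=\mu(J)$ and $|y|\leq T+t$. Hence
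$$\mu\{\tau>t\}\geq\eps_\omega(T+t)\,.$$
If $\tau$ exceeded $L$ somewhere, this would hold for all $t\leq L$ and contradict \eqref{eq:kac}. So $\tau\leq L$ on $I$.

Now suppose that a regular vertical segment of length $L$ misses $I$. After a small displacement it still misses $I\cup\Sigma$, and its backward orbit is defined for all time. By (F3) that orbit meets $I$. The first point at which it does so has $\tau>L$, a contradiction.
\end{proof}

\subsection{Isolated saddle connections}
The \emph{isolation} of a saddle connection $e$ is
$$\iota_\omega(e)=\min\bigl(\{1\}\cup\{|e'| : e'\text{ crosses }e\}\bigr)\,.$$
If some saddle connection is very short, then some saddle connection is much shorter than its isolation. The precise statement is a form of the enlargement argument of \cite{KMS}.

\begin{lemma}\label{lm:isolated}
If $\iota_\omega(e)\leq W|e|$ for every saddle connection $e$, then $\ell(\omega)\geq(W+2)^{-2N}$.
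\end{lemma}

\begin{proof}
Let $e_1$ be a shortest saddle connection, and let $e_{k+1}$ be a shortest one disjoint from $e_1,\dots,e_k$. By (F2) this yields a triangulation with edges $e_1,\dots,e_N$ of non-decreasing lengths. Put $a_k=\min(1,|e_k|)$. As the total area is $1$, we have $a_N\geq N^{-1/2}\geq2^{-N}$. It is therefore enough to prove that $a_{k+1}\leq(W+2)a_k$ for each $k<N$.

Write $r=a_k$ and $R=a_{k+1}$. We may assume that $R>2r$, so that $r=|e_k|$. Call $e_1,\dots,e_k$ the \emph{short} edges and the other edges \emph{long}. By construction,
\begin{equation}\label{eq:greedy}
\text{a saddle connection disjoint from all short edges has length}\geq R\,.
\end{equation}
Let $Z$ be the union of $\Sigma$ and the short edges. At an end $p$ of a short edge, the short edges cut the circle of directions into open arcs, which we call \emph{corners}.

\smallskip
\emph{Claim. If a long edge leaves $p$ in a given corner, then every segment $(p,z]$ of length less than $R-r$ that leaves $p$ in this corner misses $Z$.}
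\smallskip

Suppose not, and let $z_0$ be the first point of $Z$ on such a segment. By \eqref{eq:greedy} we have $z_0\notin\Sigma$, so the segment meets a short edge $e'$ transversally at $z_0$. Keeping $p$ fixed, slide the endpoint $z$ from $z_0$ along $e'$, so that the segment turns within the corner towards the long edge. Stop at the first position $z_1$ for which $(p,z_1]$ meets $\Sigma$. This happens at the latest when $z$ reaches an end of $e'$, so the moving segment stays shorter than $R$.

We have swept out an immersed triangle $pz_0z_1$ whose singular points all lie on the side $[p,z_1]$. No short edge enters its interior. Indeed, such an edge would traverse the triangle in a chord with at least one end off $[p,z_1]$. It would then meet $(p,z_0)$ or cross $e'$, and both are impossible.

Hence the saddle connection with which $[p,z_1]$ begins crosses no short edge. By \eqref{eq:greedy} it is itself a short edge. So the moving segment has left the corner, and at an earlier moment it pointed along the long edge. That edge has length at least $R$, so it meets $e'$. This contradiction proves the claim.

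\smallskip
Since $S$ is connected, some triangle of the triangulation has both a short side $e$ and a long side. Its third side is long too, because $R>2r$. The claim therefore applies at both ends $p,q$ of $e$, to the corners adjacent to $e$ on the side of this triangle.

The corner at $p$ has angle at least $\pi$. Otherwise a segment leaving $q$ at a very small angle to $e$ would hit the short edge that closes the corner at $p$. It would do so after a length close to $|e|\leq r<R-r$, contradicting the claim at $q$.

By the claim at $p$, the open half-disc with centre $p$ and radius $R-r$ on this side of $e$ is immersed in $S\setminus\Sigma$. A saddle connection that crosses $e$ enters the half-disc within distance $r$ of its centre, and so has length at least $R-2r$. Thus $R-2r\leq\iota_\omega(e)\leq Wr$, as required.
\end{proof}

\subsection{Traces}
We include the proof of a standard inequality, to show that it is uniform near $\Sigma$.

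\begin{lemma}\label{lm:trace}
There is $C_\omega$ such that $\int_\gamma|f|\leq C_\omega(1+T)\|f\|_\omega$ for all $f\in C^1(S\setminus\Sigma)$ and all regular segments $\gamma$ of length $T$.
\end{lemma}

\begin{proof}
The surface is compact and is locally a Euclidean cone of angle at least $2\pi$. Hence there is $\eta>0$ such that every regular segment of length at most $\eta$ is a side of an embedded rectangle of width $\eta$ in $S\setminus\Sigma$: place the rectangle on the side facing away from the apex. On each cross-section $[0,\eta]$ of the rectangle we have $|f(0)|\leq\int_0^\eta(\eta^{-1}|f|+|\nabla f|)$. Cut $\gamma$ into at most $1+T/\eta$ such segments and integrate along each of them.
\end{proof}

\section{Recurrence}\label{recurrence}

\subsection{A Margulis function}
Let $\delta=1/(4N)$ and define
\begin{equation}\label{eq:V}
V(\omega)=2+\max_e w_\omega(e)\,,\qquad\text{where}\quad w_\omega(e)=\frac{\iota_\omega(e)^{1-\delta}}{|e|}\,.
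\end{equation}
The maximum is over all saddle connections, and it exists by (F1). Since $\iota_\omega\leq\iota_\omega^{1-\delta}$, Lemma~\ref{lm:isolated} gives
\begin{equation}\label{eq:proper}
\ell(\omega)\geq V(\omega)^{-2N}\,.
\end{equation}

Fix an integer $B=B(N)\geq2$ so large that
\begin{equation}\label{eq:B}
24N(1+\log B)B^{-\delta}\leq1/8\,,
\end{equation}
and put $V_0=(40B^2)^2$. We will average over the matrices
$$h_d=\begin{pmatrix}B&-d/B\\0&1/B\end{pmatrix},\qquad d=0,1,\dots,B^2-1\,.$$

\begin{lemma}\label{lm:drift}
For all $\omega$ and $d$ we have $V(h_d\omega)\leq4B^2V(\omega)$. If $V(\omega)>V_0$, then
$$\frac1{B^2}\sum_dV(h_d\omega)\leq\frac14V(\omega)\,.$$
\end{lemma}

\begin{proof}
Both $h_d$ and $h_d^{-1}$ have norm at most $2B$. So if $e$ has holonomy $v=(x,y)$ on $\omega$, then
\begin{equation}\label{eq:weights}
w_{h_d\omega}(e)\leq(2B)^{1-\delta}\frac{|v|}{|h_dv|}\,w_\omega(e)\leq4B^2w_\omega(e)\,.
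\end{equation}
This proves the first assertion. Next we check that
\begin{equation}\label{eq:vector}
\frac1{B^2}\sum_d\frac{|v|}{|h_dv|}\leq\frac{12(1+\log B)}B\,.
\end{equation}
We have $B|h_dv|\geq\max(|B^2x-dy|,|y|)$. If $|x|\geq2|y|$, this is at least $B^2|v|/3$, and every term of the sum is at most $3/B$. Otherwise $|v|\leq3|y|$, and the term of index $d$ is at most $3B/\max(|B^2x/y-d|,1)$. These bounds add up to at most $3B(2+2\sum_{k=1}^{B^2}1/k)\leq12B(1+\log B)$. In both cases \eqref{eq:vector} holds.

Write $V=V(\omega)$, and call $e$ \emph{heavy} if $w_\omega(e)>\sqrt V$. If $e$ crosses $e'$ and $|e'|\leq|e|$, then by \eqref{eq:proper}
$$w_\omega(e)\leq|e|^{-\delta}\leq\ell(\omega)^{-\delta}\leq\sqrt V\,.$$
So two heavy saddle connections never cross, and by (F2) there are at most $N$ of them. Applying \eqref{eq:weights} to all the others gives
$$V(h_d\omega)\leq2+4B^2\sqrt V+\sum_{e\text{ heavy}}w_{h_d\omega}(e)\,.$$
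By \eqref{eq:weights}, \eqref{eq:vector} and \eqref{eq:B}, the average over $d$ of the last sum is at most $V/8$. If $V>V_0$, then also $2+4B^2\sqrt V\leq5B^2\sqrt V\leq V/8$.
\end{proof}

\subsection{A random walk}
Passing from an inequality like Lemma~\ref{lm:drift} to recurrence of a random walk is a standard step \cite{EMar}. So is the use of the digits of $s$ as the steps of the walk (see for instance \cite{SW}).

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
Expand $s=\sum_{j\geq1}d_jB^{-2j}$ in base $B^2$. Under Lebesgue measure the digits are independent and uniformly distributed. Put $\omega_n=h_{d_n}\cdots h_{d_1}\omega$, let $k_n$ be the number of indices $0\leq j<n$ with $V(\omega_j)\leq V_0$, and set
$$Y_n=2^n(16B^2)^{-k_n}V(\omega_n)\,.$$
Fix the first $n$ digits. By Lemma~\ref{lm:drift}, the average of $Y_{n+1}$ over $d_{n+1}$ is at most $Y_n/2$: use the first assertion if $V(\omega_n)\leq V_0$, and the second otherwise. Hence $\sum_nY_n$ is integrable, and $Y_n\to0$ for almost every $s$. Since $V\geq2$, for such an $s$ and all large $n$ we have
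\begin{equation}\label{eq:density}
k_n\geq\rho n\,,\qquad\text{where }\rho=\frac{\log2}{\log(16B^2)}\,.
\end{equation}

It remains to express this in terms of $u_s\omega$. Let $s_n=\sum_{j\leq n}d_jB^{-2j}$. By induction,
$$h_{d_n}\cdots h_{d_1}=\operatorname{diag}(B^n,B^{-n})\,u_{s_n}\,.$$
As $|s-s_n|\leq B^{-2n}$, a saddle connection with holonomy $(x,y)$ on $u_s\omega$ has length at most $B^n|x|+2B^{-n}|y|$ on $\omega_n$. If $V(\omega_n)\leq V_0$, this length is at least $\sigma=V_0^{-2N}$, by \eqref{eq:proper}. For such $n$, therefore,
$$\eps_{u_s\omega}(t)\geq\tfrac12\sigma B^{-n}\qquad\text{whenever }\ \ell(u_s\omega)\leq t\leq\tfrac14\sigma B^n\,.$$
So for each such $n$, with finitely many exceptions, the interval $[\sigma B^n/8,\sigma B^n/4]$ contributes at least $\sigma^2/16$ to the integral of $\eps_{u_s\omega}$. These intervals do not overlap, and \eqref{eq:density} gives
$$\kappa(u_s\omega)\geq\kappa_N:=\frac{\rho\,\sigma^2}{16\log B}\,.$$
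\end{proof}

\section{Proofs of main theorems}\label{proofs}

\subsection{Coupling trajectories}
Let $\omega$ have no vertical saddle connection, and fix a real $f\in C^1(S\setminus\Sigma)$ with $\|f\|_\omega<\infty$. Let $M(T)$ and $m(T)$ be the supremum and the infimum of the averages of $f$ over all regular vertical segments of length \emph{at least} $T$. They are finite by Lemma~\ref{lm:trace}, and
$$D(T)=M(T)-m(T)$$
is non-increasing. The flow preserves area, so $\int_Sf\,dA_\omega$ is the mean over $z$ of the averages $\frac1T\int_0^Tf(\varphi_t(z))\,dt$. It therefore lies in $[m(T),M(T)]$, and it suffices to bound $D(T)$. We do so by Doeblin's contraction argument from the theory of Markov chains.

\begin{lemma}\label{lm:coupling}
If $\Lambda\geq6$, $T\geq\ell(\omega)$ and $\int_T^{\Lambda T}\eps_\omega(t)\,dt>2$, then
$$D(\Lambda T)\leq\Bigl(1-\frac1{2\Lambda}\Bigr)D(T)+\frac{\|f\|_\omega}{\Lambda T}\,.$$
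\end{lemma}

\begin{proof}
Take $I$ as in Lemma~\ref{lm:box}. Develop it into the plane and enclose it in a rectangle $Q=(0,\eps_\omega(T))\times[0,T]$. Every point of $Q$ is within vertical distance $T$ of $I$. By Lemma~\ref{lm:box}(1), the flow defines an immersion of $Q$ in $S\setminus\Sigma$ which is at most two-to-one. Let $M_Q$ and $m_Q$ be the supremum and the infimum of the averages of $f$ over the vertical fibres of $Q$. Then $m(T)\leq m_Q\leq M_Q\leq M(T)$, and
\begin{equation}\label{eq:fibres}
M_Q-m_Q\leq\frac1T\int_Q|\partial_xf|\,dx\,dy\leq\frac{2\|f\|_\omega}T\,.
\end{equation}

Let $\gamma$ be a regular vertical segment with length in $[\Lambda T,2\Lambda T]$. Since $\eps_\omega(t)\leq1/t$ and $\Lambda\geq6$, we have $\int_T^{(\Lambda-3)T}\eps_\omega(t)\,dt>1$. By Lemma~\ref{lm:box}(2) with $L=(\Lambda-4)T$, the segment $\gamma$ meets $I$ at a point at least $2T$ away from both of its ends. So $\gamma$ consists of a fibre of $Q$ and two segments of length at least $T$. The fibre makes up a proportion at least $1/(2\Lambda)$ of $\gamma$. Hence the average of $f$ over $\gamma$ lies between
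$$\Bigl(1-\frac1{2\Lambda}\Bigr)m(T)+\frac{m_Q}{2\Lambda}\qquad\text{and}\qquad\Bigl(1-\frac1{2\Lambda}\Bigr)M(T)+\frac{M_Q}{2\Lambda}\,.$$
The same bounds hold for longer segments, since these can be cut into pieces with lengths in $[\Lambda T,2\Lambda T]$. Subtract the two bounds and use \eqref{eq:fibres}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
There is no vertical saddle connection, for otherwise $\eps_\omega$ would eventually vanish. Put $\Lambda=e^{4/\kappa}$, so that $\alpha=1/(2\Lambda\log^2\Lambda)$, and let
$$T_j=\ell(\omega)\Lambda^j\,,\qquad b_j=\int_{T_j}^{T_{j+1}}\eps_\omega(t)\,dt\,.$$
By Lemma~\ref{lm:box}(1), $b_j\leq\log\Lambda$. By hypothesis, $b_0+\dots+b_{n-1}\geq3n$ for all large $n$. For such $n$, at least $n/\log\Lambda$ of the indices $j<n$ have $b_j>2$.

The sequence $E_j=D(T_j)+\|f\|_\omega/T_j$ is non-increasing. If $b_j>2$, then Lemma~\ref{lm:coupling} gives
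$$E_{j+1}\leq\Bigl(1-\frac1{2\Lambda}\Bigr)D(T_j)+\frac{2\|f\|_\omega}{\Lambda T_j}\leq\Bigl(1-\frac1{2\Lambda}\Bigr)E_j\,.$$
Hence, for all $n$ beyond a threshold that does not depend on $f$,
$$D(T_n)\leq E_0\exp\Bigl(-\frac n{2\Lambda\log\Lambda}\Bigr)=E_0\,\Lambda^{-\alpha n}\,.$$
By Lemma~\ref{lm:trace}, $E_0$ is at most a constant times $\|f\|_\omega$. Since $D$ is non-increasing, it follows that $D(T)\leq K\|f\|_\omega T^{-\alpha}$ for all $T\geq\ell(\omega)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha$ be the exponent of Theorem~\ref{thm:criterion} for $\kappa=\kappa_N$. Below, $C$ denotes constants that depend only on $\omega$.

Compute the norm of $H^1(S)$ with a smooth metric conformal to the flat one. The form $A_\omega$ has bounded density with respect to this metric, and the Dirichlet integral is conformally invariant. So $\|f\|_\omega\leq C\|f\|_{H^1(S)}$ for smooth $f$. By Lemma~\ref{lm:trace}, integration over a regular segment is then continuous in the norm of $H^1(S)$. By density it suffices to prove \eqref{eq:main} for smooth real $f$.

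By Theorem~\ref{thm:recurrence}, Theorem~\ref{thm:criterion} applies to $u_s\omega$ for almost every $s\in[0,1]$. The vertical flow of $u_s\omega$ is the flow of $\omega$ in the direction $(s,1)$, run at speed $\sqrt{1+s^2}$. The two area forms agree, and $\|f\|_{u_s\omega}\leq2\|f\|_\omega$. The directions $(s,1)$ fill an arc of length $\pi/4$, so eight rotations of $\omega$ account for the whole circle. We conclude that, for almost every $\theta$, the estimate \eqref{eq:main} holds with a finite constant for all $T$ above some $T_\theta$.

For $T\leq T_\theta$, put $p=1/\alpha$. The Cauchy--Schwarz inequality and the Sobolev embeddings $H^1(S)\subset L^q(S)$, $q<\infty$, give $\||f|^p\|_\omega\leq C\|f\|_{H^1(S)}^p$. By H\"older's inequality and Lemma~\ref{lm:trace}, a regular segment $\gamma$ of length $T$ satisfies
$$\int_\gamma|f|\leq T^{1-\alpha}\Bigl(\int_\gamma|f|^p\Bigr)^{1/p}\leq C(1+T_\theta)^\alpha\,\|f\|_{H^1(S)}\,T^{1-\alpha}\,.$$
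The term $T\int_Sf\,dA_\omega$ obeys a bound of the same form. So \eqref{eq:main} holds with a finite constant for all $T>0$.

Finally, for fixed $z$, $T$ and smooth $f$, the set of $\theta$ for which the orbit segment is regular is open, and the left side of \eqref{eq:main} is continuous on it. The best constant in \eqref{eq:main} is therefore a lower semicontinuous function of $\theta$, and in particular measurable. Let $K_\omega$ be this function where it is finite, and $1$ on the remaining null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainhom}]
Choose smooth closed $1$-forms $\psi_1,\dots,\psi_{2g}$ that vanish near $\Sigma$ and represent a basis of $H^1(S,\R)$. Let $X_\theta$ be the generator of $\varphi_{\theta,t}$. The functions $f_i=\psi_i(X_\theta)$ are smooth, with Sobolev norms bounded uniformly in $\theta$. Up to a bounded error, $\langle\psi_i,c_{\theta,z}(T)\rangle$ is the integral of $f_i$ along the orbit segment. Define $c_\theta$ by $\langle\psi_i,c_\theta\rangle=\int_Sf_i\,dA_\omega$ and apply Theorem~\ref{main} to each $f_i$.
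\end{proof}

\begin{remark}
The choice $B=(30N)^{12N}$ satisfies \eqref{eq:B}. It gives $\log(1/\kappa_N)=O(N^2\log N)$, and hence
$$\alpha\geq\exp\bigl(-\exp(cN^2\log N)\bigr)$$
for an absolute constant $c$. Here $N\leq12(g-1)$ when $g\geq2$. We have not tried to optimize this bound.
\end{remark}

\end{document}
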